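\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=2.6cm]{geometry}

\def\ep{{\varepsilon}}
\def\R{\mathbb R}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\newtheorem{theo}{\textbf{Theorem}}[section]
\newtheorem{lem}[theo]{\textbf{Lemma}}
\newtheorem{cor}[theo]{\textbf{Corollary}}
\newtheorem{assumption}[theo]{\textbf{Assumption}}
\newtheorem{rem}[theo]{\textbf{Remark}}

\title{Nonlinear diffusion, initial tails and Allee effect in heterogeneous media: a general invasion law and homogenization of accelerating fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study monostable equations with nonlinear diffusion in any dimension, in media that are merely measurable in space and time. We prove that one explicit formula gives the time at which a point is invaded, up to multiplicative constants. The diffusion, the reaction and the initial tail need not be power laws, and the formula yields a necessary and sufficient condition for acceleration. For power laws we then compute the exact leading term. In particular, fronts accelerated by fast diffusion against a weak Allee effect homogenize in every stationary ergodic medium: the invaded region is asymptotically a deterministic ellipsoid, determined by the homogenized matrix, the mean growth rate and one universal constant.
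\end{abstract}

\section{Introduction}\label{s:intro}

We consider solutions $0\leq u\leq 1$ of the monostable equation
\begin{equation}\label{eq}
\partial_t u=\dv\big(a(t,x)\nabla\varphi(u)\big)+f(t,x,u),\quad t>0,\ x\in\R^N,
\end{equation}
and ask when a distant point is reached by the state $1$. A model case is $\varphi(s)=s^m$ and $f=r(x)s^\beta(1-s)$, with an initial datum decaying like $|x|^{-\alpha}$. For $N=1$ and constant coefficients, Alfaro and Giletti \cite{AG1,AG2} found the triples $(m,\alpha,\beta)$ for which the invasion {\it accelerates}, and estimated its rate. Their barriers rely on power laws and on the homogeneity of the medium. We show that their diagram is a special case of a single law, valid for general $\varphi$, $f$ and initial data, in any dimension and any uniformly elliptic medium. We also determine how a periodic or random environment enters the leading term.

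\medskip

\noindent{\bf Initial tails and Allee effect.} With linear diffusion and a Fisher-KPP reaction ($m=\beta=1$), a tail heavier than every exponential forces acceleration, as shown by Hamel and Roques \cite{HR}. A weak Allee effect ($\beta>1$) can prevent this, and Alfaro \cite{Alf} proved that the threshold is $\beta=1+\frac1\alpha$. Bouin, Coville and Zhang \cite{BCZ} treated a logarithmic Allee effect. In these works the front follows the ordinary differential equation issued from the initial tail.

\medskip

\noindent{\bf Nonlinear diffusion.} Fast diffusion ($m<1$) creates a tail of its own. For KPP reactions this leads to exponential propagation, see King and McCabe \cite{KM} and Audrito and V\'azquez \cite{AV}. Under an Allee effect, fast diffusion causes acceleration exactly when $\beta<2-m$ \cite{AG1}. For light tails the level sets then lie between two multiples of $t^{\frac{\beta-m}{2(\beta-1)}}$ \cite{AG2}. The line $m+\beta=2$ is also the threshold for the existence of travelling waves \cite{GK}, and for incomplete blow-up in $\partial_tu=\partial_{xx}u^m+u^\beta$ \cite{GV}.

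\medskip

\noindent{\bf Heterogeneous media.} Propagation at finite speed is well studied in periodic media, see \cite{GF} and the recent work \cite{GHR}. In stationary ergodic media, homogenization is known for KPP reactions \cite{LS,Zla}, where the linearized equation governs the front, and for certain ignition reactions in dimension $N\leq3$ \cite{LZ}. For accelerating fronts with local diffusion, the closest result we know is due to Henderson \cite{Hen}. It concerns a periodic KPP reaction with $m=N=1$. We know of no published result on accelerating solutions of \eqref{eq} in a heterogeneous medium with $m\neq1$ or $\beta>1$.

\medskip

\noindent{\bf Method.} We attach a time scale and a length scale to each density $s$, in the spirit of intrinsic scaling \cite{DiB}, and prove two local estimates at these scales. One is a De Giorgi lemma. The other is a growth lemma, related to the lower bounds on the bulk burning rate in \cite{CKOR}. The growth lemma is iterated forward in time. The De Giorgi lemma is iterated backward, along a chain of points that moves up and down the dyadic levels until it meets the initial datum. For homogenization we use half-relaxed limits \cite{CIL}, perturbed test functions \cite{Eva}, and the self-similar variables of \cite{KM,AG2}, where a shooting argument was also used. The difficulty is that the rescaled solutions become infinite in the invaded region, and the backward chain is what controls this region.

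\begin{rem}[Nonlocal diffusion]
Acceleration also arises from long-range jumps. See \cite{CCR} for the fractional KPP equation in periodic media, and \cite{BCL} for sharp exponents under a weak Allee effect. Such operators are not considered here.
\end{rem}

\section{Assumptions and main results}\label{s:results}

The following two assumptions hold throughout, for some $\Lambda\geq1$.

\begin{assumption}[Diffusion]\label{ass:diff}
The matrix $a(t,x)$ is measurable and symmetric, with $\Lambda^{-1}I\leq a\leq\Lambda I$. The function $\varphi\in C([0,1])\cap C^1((0,1])$ satisfies $\varphi(0)=0$, $\varphi(1)=1$ and
$$0<\Lambda^{-1}\varphi(s)\leq s\varphi'(s)\leq\Lambda\varphi(s),\quad 0<s\leq1.$$
\end{assumption}

\begin{assumption}[Monostable nonlinearity]\label{ass:f}
The function $f(t,x,s)$ is measurable, continuous in $s$, and vanishes at $s=0$ and $s=1$. There is a positive $g\in C^1((0,1])$ with $g(1)=1$, $g(s)\leq\Lambda s$ and $|sg'(s)|\leq\Lambda g(s)$, such that
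$$0\leq f(t,x,s)\leq\Lambda g(s),\qquad \inf_{t,\,x,\ 0<s\leq\lambda}\frac{f(t,x,s)}{g(s)}>0\quad\text{for each }\lambda\in(0,1).$$
\end{assumption}

A {\it solution} is a continuous function $u:[0,\infty)\times\R^N\to[0,1]$, with $\nabla\varphi(u)\in L^2_{loc}([0,\infty)\times\R^N)$, which satisfies \eqref{eq} in the sense of distributions. We write $u_0=u(0,\cdot)$. Our estimates hold for every solution, and we use neither uniqueness nor a comparison principle for \eqref{eq}. For $\lambda\in(0,1)$, define the {\it invasion times}
$$T^-_\lambda(x):=\inf\{t\geq0: u(t,x)\geq\lambda\},\qquad T^+_\lambda(x):=\sup\big(\{0\}\cup\{t\geq0:u(t,x)\leq\lambda\}\big).$$
The $\lambda$-level set of $u(t,\cdot)$ is contained in $\{T^-_\lambda\leq t\leq T^+_\lambda\}$.

A population of density $s$ doubles in a time of order $\tau(s)$. During that time it diffuses over a distance $\ell(s)$, so it advances at speed $c(s)$. It needs a time $F(s)$ to reach a density of order one. Here
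$$\tau(s):=\frac s{g(s)},\quad \ell(s):=\sqrt{\frac{\varphi(s)}{g(s)}},\quad c(s):=\frac{\ell(s)}{\tau(s)}=\frac{\sqrt{\varphi(s)g(s)}}{s},\quad F(s):=\int_s^1\frac{dv}{g(v)},$$
and $F(0)=+\infty$. Choosing the best density at which to travel a distance $d$ leads to
$$\Theta(d):=\inf_{0<s\leq1}\Big\{1+F(s)+\frac d{c(s)}\Big\},$$
a concave nondecreasing function with $\Theta(0)=1$. Our first result says that this strategy is both feasible and optimal.

\begin{theo}[Invasion law]\label{th:law}
There is $K>0$ with the following property. Call $(y,s)\in\R^N\times(0,1]$ a {\rm seed} of $u_0$ if $u_0\geq s$ in the ball $B(y,K\ell(s))$. Then, for each $\lambda\in(0,1)$, there is $C>0$ such that, for every solution and every $x\in\R^N$,
\begin{align}
T^+_\lambda(x)&\leq C\inf_{(y,s)\text{ seed of }u_0}\big\{F(s)+\Theta(|x-y|)\big\},\label{law-up}\\
1+T^-_\lambda(x)&\geq C^{-1}\inf_{y\in\R^N}\big\{F(u_0(y))+\Theta(|x-y|)\big\}.\label{law-low}
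\end{align}
The constant $K$ depends only on $N$, $\Lambda$ and the infima in Assumption \ref{ass:f}, and $C$ depends in addition on $\lambda$.
\end{theo}

A size condition on seeds cannot be avoided, since under an Allee effect a narrow bump may die out. The two bounds match for the usual classes of data, which we now introduce.

\begin{assumption}[Initial condition]\label{ass:init}
One of the following holds.
\begin{itemize}
\item {\rm Localized case:} $d(x):=|x|$, and $u(t,\cdot)\to1$ locally uniformly as $t\to+\infty$.
\item {\rm Front-like case:} $d(x):=x\cdot e$ for a unit vector $e$, and $\liminf_{d(x)\to-\infty}u_0(x)>0$.
\end{itemize}
\end{assumption}

Limits as $d=d(x)\to\pm\infty$ are always uniform in $x$. By Theorem \ref{th:law}, the condition in the localized case holds if and only if $u(t_0,\cdot)$ has a seed for some $t_0\geq0$. In both cases \eqref{law-up} gives, with $C$ now depending on $u$,
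\begin{equation}\label{spread}
T^+_\lambda(x)\leq C\,\Theta(d(x)_+),\quad x\in\R^N.
\end{equation}
We write $p\asymp q$ when $p/q$ lies between two positive constants.

\begin{cor}[Acceleration or not]\label{cor}
Let Assumption \ref{ass:init} hold. Suppose that $C^{-1}h(d)\leq u_0\leq Ch(d)$ for large $d$, where $h$ is nonincreasing with values in $[0,1]$. Then, for each $\lambda\in(0,1)$ and all large $d$,
\begin{equation}\label{min}
C_\lambda^{-1}\min\{\Theta(d),1+F(h(d/2))\}\leq 1+T^\pm_\lambda(x)\leq C_\lambda\min\{\Theta(d),1+F(h(2d))\}.
\end{equation}
In particular, the invasion accelerates, meaning that $T^+_\lambda(x)/d\to0$ as $d\to+\infty$, if and only if
$$\limsup_{s\to0}\frac{\varphi(s)g(s)}{s^2}=+\infty\qquad\text{or}\qquad\lim_{d\to+\infty}\frac{F(h(d))}{d}=0.$$
\end{cor}

Thus, up to constants, the tail and the diffusion never cooperate: the faster mechanism sets the pace alone. For $\varphi=s^m$, $g=s^\beta$ with $\beta>1$, and $h=d^{-\alpha}$, the front is at distance
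$$d\asymp t^{\gamma},\qquad\gamma=\max\Big\{1,\ \frac1{\alpha(\beta-1)},\ \frac{\beta-m}{2(\beta-1)}\Big\}.$$
This is the diagram of \cite{AG1,AG2}, now in any dimension and any medium. It includes the boundary lines and the very fast range $m\leq\frac{N-2}N$. Here are three other examples, with $h=0$, $k>0$ and $0<m<1$.
\begin{center}
\begin{tabular}{lll}
$\varphi(s)$ near $0$ & $g(s)$ near $0$ & position of the front\\ \hline
$s|\log s|^k$ & $s$ & $d\asymp t^{1+k/2}$\\
$s^m$ & $s|\log s|^{-k}$ & $\log d\asymp t^{1/(1+k)}$\\
$s^m$ & $s^{2-m}|\log s|^k$ & $d\asymp t(\log t)^{k/2}$
\end{tabular}
\end{center}

Exact constants can only exist if the medium has some large-scale structure. For the remaining results we take $m>0$, $\beta\geq1$ and assume that
\begin{equation}\label{power}
\varphi(s)=s^m,\qquad g(s)=s^\beta,\qquad \frac{f(t,x,s)}{s^\beta}\to r(x)\quad\text{uniformly as }s\to0.
\end{equation}
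We say that $r$ has the {\it uniform mean} $\bar r$ if its average over $B(y,R)$ tends to $\bar r$ as $R\to\infty$, uniformly in $y$. Periodic and almost periodic functions have one.

\begin{theo}[Exact rates for KPP nonlinearities and heavy tails]\label{th:tail}
Assume \eqref{power}, where $r$ has the uniform mean $\bar r$, and either $\beta>m$ or $r$ is constant. Let $u_0$ be front-like with $d^\alpha u_0\to A\in(0,\infty)$ as $d\to+\infty$, for some $\alpha>0$. Then, for each $\lambda\in(0,1)$, the following hold as $d\to+\infty$.
\begin{itemize}
\item[$(i)$] If $\beta=1$, then $T^\pm_\lambda(x)\sim\dfrac{\log d}{\bar r\,\Gamma}$, where $\Gamma:=\max\big(\frac{1-m}2,\frac1\alpha\big)$. When $\Gamma=\frac{1-m}2$, the value $A=0$ is also allowed.
\item[$(ii)$] If $1<\beta<\min\big(1+\frac1\alpha,m+\frac2\alpha\big)$, then $T^\pm_\lambda(x)\sim\dfrac{d^{\alpha(\beta-1)}}{\bar r(\beta-1)A^{\beta-1}}$.
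\end{itemize}
\end{theo}

For $N=1$, $a\equiv1$ and constant $r$, these are the rates of \cite{AG1}. The matrix $a(t,x)$ is arbitrary and has no effect on them. The reaction acts through its arithmetic mean, and not through a principal eigenvalue as it does when $m=\beta=1$ \cite{Hen}.

We come to the regime where diffusion drives the acceleration, so that $a$ does matter.

\begin{assumption}[Homogenizable medium]\label{ass:hom}
The matrix $a=a(x)$ is independent of time. As $R\to\infty$, $r(R\,\cdot)$ converges weakly-$*$ in $L^\infty$ to a constant $\bar r$, and $a(R\,\cdot)$ H-converges to a constant matrix $\bar a$. The latter means that, on any smooth bounded domain, the solutions of $-\dv(a(Rx)\nabla P_R)=h_R$, with fixed boundary data and $h_R\to h$ in $H^{-1}$, converge weakly in $H^1$ to the solution of $-\dv(\bar a\nabla P)=h$.
\end{assumption}

If $(a,r)$ is a stationary ergodic random field, this assumption holds almost surely, with $\bar a$ deterministic and $\bar r=\mathbb E[r]$ \cite[Chapter 7]{JKO}. It also holds for periodic media.

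\begin{theo}[Limit shape in random media]\label{th:hom}
Let $0<m<1$, $1<\beta<2-m$ and $\sigma:=\frac{\beta-m}{2(\beta-1)}>1$. Let \eqref{power} and Assumptions \ref{ass:init} and \ref{ass:hom} hold, and suppose that $u_0=o\big(d^{-\frac2{\beta-m}}\big)$ as $d\to+\infty$. Set
$$\bar d(x):=\sqrt{\bar a^{-1}x\cdot x},\quad n:=N\quad\text{(localized case)},\qquad \bar d(x):=\frac{x\cdot e}{\sqrt{\bar ae\cdot e}},\quad n:=1\quad\text{(front-like case)}.$$
There is $\xi_*\in(0,\infty)$, depending only on $n$, $m$ and $\beta$, such that, with
$$X(t):=\xi_*\,\bar r^{\frac{1-m}{2(\beta-1)}}\,t^\sigma,$$
we have for every $\eta\in(0,1)$, as $t\to+\infty$,
\begin{equation}\label{shape}
\inf_{\bar d(x)\leq(1-\eta)X(t)}u(t,x)\to1,\qquad\sup_{\bar d(x)\geq(1+\eta)X(t)}u(t,x)=O\big(t^{-\frac1{\beta-1}}\big).
\end{equation}
In the front-like case with $N\geq2$, the point $x$ in \eqref{shape} is restricted to $|x|\leq Rt^\sigma$, with $R$ arbitrary but fixed.
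\end{theo}

No mixing, smoothness or restriction on the dimension is needed, and only the leading term of $f$ at $0$ matters. In the localized case the limit shape is always an ellipsoid, which need not be so at finite speed. The constant $\xi_*$ is the threshold of the shooting problem \eqref{shoot} below.

Theorems \ref{th:tail} and \ref{th:hom} treat all the accelerating parameters $(m,\alpha,\beta)$, with two exceptions: the curve $\beta=m+\frac2\alpha$ with $\beta>1$, and the range $\beta\leq m$ when $r$ is not constant. There we only have the order of magnitude \eqref{min}.

\medskip

Section \ref{s:local} contains the two local estimates. Theorem \ref{th:law} and Corollary \ref{cor} are proved in Section \ref{s:law}, Theorem \ref{th:tail} in Section \ref{s:tail}, and Theorem \ref{th:hom} in Section \ref{s:hom}. Appendix \ref{s:app} derives the homogenized equation.

\section{Local estimates}\label{s:local}

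By our assumptions, each of $\varphi,\varphi',g,\tau,\ell,c$ takes comparable values at comparable levels, and $\tau\geq\Lambda^{-1}$. Hence, for a dyadic grid $s_j=2^{-j}s_0$ with $s_0\in(\frac12,1]$,
\begin{equation}\label{sum}
1+F(s_J)\asymp\sum_{j=0}^J\tau(s_j).
\end{equation}
To {\it rescale at level $s$} around $(t_0,x_0)$, with $\varrho\in(0,1]$, is to set
$$v(t,x)=s^{-1}u\big(t_0+\varrho^2\tau(s)t,\ x_0+\varrho\ell(s)x\big).$$
We take $\varrho=1$ unless stated otherwise. Then $v$ solves \eqref{eq} with a matrix obeying the same bounds, with $\varphi_s(v)=\varphi(sv)/\varphi(s)$ in place of $\varphi$, and with the source $\tilde f=\varrho^2f/g(s)$.

We use the following energy identity for $u$ and for its rescalings. Let $p(t,x)=P(x)+q(t)$, with $P\in H^1_{loc}$ continuous and $q\in C^1$. Let $w$ be either the {\it upper truncation} $\max(\varphi(u)-p,0)$ or the {\it lower truncation} $\min(\varphi(u)-p,0)$. Set $k=\varphi^{-1}(p_+)$ and
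$$H=\mathbf 1_{\{w\neq0\}}\int_k^u(\varphi(s)-p)\,ds\geq0.$$
If $\zeta$ is Lipschitz and $\zeta w$ is compactly supported in $x$, then
\begin{equation}\label{energy}
\frac d{dt}\int\zeta^2H=\int\Big(f\zeta^2w-a\nabla\varphi(u)\cdot\nabla(\zeta^2w)+H\,\partial_t\zeta^2-q'\zeta^2(u-k)\mathbf 1_{\{w\neq0\}}\Big).
\end{equation}
This is the chain rule of Alt and Luckhaus \cite[Lemma 1.5]{AL}, obtained from time differences and the convexity of $H$ in $u$. The last term is $q'\zeta^2\partial_pH$. In rescaled variables, if $k\asymp1$ and $0\leq v\leq C$, then $|\varphi_s(v)-\varphi_s(k)|\asymp|v-k|$. In that situation $H\asymp w^2$, even where $v$ is close to $0$.

\begin{lem}[De Giorgi lemma]\label{lem:dg}
For $\kappa\in(0,\frac12]$ there is $\nu\in(0,1)$ with the following property. Let $s,\varrho\in(0,1]$, $B=B(x_0,\varrho\ell(s))$, $\theta=\varrho^2\tau(s)$, $0\leq t_1<t_0\leq t_1+\theta$ and $Q=(t_1,t_0)\times B$.
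\begin{itemize}
\item[$(i)$] Suppose that $u\leq s/\kappa$ in $Q$ and $|Q\cap\{u>(1-\kappa)s\}|\leq\nu\theta|B|$. If either $t_0-t_1=\theta$, or $u(t_1,\cdot)\leq(1-\kappa)s$ in $B$, then $u(t_0,x_0)<s$.
\item[$(ii)$] If $t_0-t_1=\theta$, $(1+\kappa)s\leq1$ and $|Q\cap\{u<(1+\kappa)s\}|\leq\nu\theta|B|$, then $u(t_0,x_0)>s$.
\end{itemize}
\end{lem}

\begin{proof}
Rescale at level $s$ around $(t_0,x_0)$. Use \eqref{energy} with a constant $p=\varphi_s(k)$. In case $(i)$ take the upper truncation and $k\in[1-\kappa,1-\frac\kappa2]$. In case $(ii)$ take the lower truncation and $k\in[1+\frac\kappa2,1+\kappa]$. If $t_0-t_1<\theta$, then $w$ vanishes at the initial time and we extend it by zero to earlier times. In all cases $w$ is bounded, $H\asymp w^2$ and $\tilde fw\leq C\mathbf 1_{\{w\neq0\}}$. So, for $0\leq\zeta\leq1$ vanishing on the parabolic boundary of $(-1,0)\times B_1$,
$$\sup_t\int(\zeta w)^2+\iint|\nabla(\zeta w)|^2\leq C\big(1+\|\nabla\zeta\|_\infty^2+\|\partial_t\zeta\|_\infty\big)\,|\{w\neq0\}\cap\operatorname{supp}\zeta|.$$
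Take levels $k_i=1\mp\frac\kappa2(1+2^{-i})$ and cylinders $Q_i$ of radius and height $\frac12(1+2^{-i})$. Let $Y_i$ be the measure of $\{w\neq0\}\cap Q_i$ at level $k_i$. The parabolic Sobolev inequality in $L^{2(N+2)/N}$ and Chebyshev's inequality give $Y_{i+1}\leq C^{i+1}Y_i^{1+2/N}$. Thus $Y_i\to0$ if $\nu$ is small, and we conclude by the continuity of $u$.
\end{proof}

Taking $\kappa=\frac12$ and $\varrho=1$ in $(i)$, we find $\delta>0$ such that the following holds with $h=\delta\tau(s)$ and $R=\ell(s)$:
\begin{equation}\label{U}
\left.\begin{array}{l}0\leq t_0-t_1\leq h,\quad u\leq2s\ \text{ in }[t_1,t_0]\times B(x_0,R),\\ u(t_1,\cdot)\leq s/2\ \text{ in }B(x_0,R)\end{array}\right\}\ \Longrightarrow\ u(t_0,x_0)<s.
\end{equation}

\begin{lem}[Growth lemma]\label{lem:growth}
For $\lambda\in[\frac12,1)$ there is $K_\lambda$, and then for each $\rho>0$ there is $C$, with the following property. If $s\leq\lambda$ and $u(t_0,\cdot)\geq s/2$ in $B(y,K_\lambda\ell(s))$, then $u(t,\cdot)>s$ in $B(y,\rho\ell(s))$ for all $t\geq t_0+C\tau(s)$.
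\end{lem}

\begin{proof}
Rescale at level $s$ around $(t_0,y)$. Let $\kappa=\frac{1-\lambda}4$ and $k=1+2\kappa$, so that $k\lambda<1$. Let $p=\varphi_s(k)$ and $W=(p-\varphi_s(v))_+$, and let $H=H(v)$ be associated with the lower truncation $-W$. Write $L\geq1$ for the constant $K_\lambda$ to be chosen. The constants $C$ and $\gamma$ below depend neither on $s$ nor on $L$.

Let $\mu$ be the probability measure with density proportional to $\exp(-\sum_i|x_i|/L)$. It satisfies
\begin{equation}\label{poinc}
\int|\chi-\bar\chi|\,d\mu\leq CL\int|\nabla\chi|\,d\mu,\qquad\bar\chi:=\int\chi\,d\mu.
\end{equation}
Indeed, in one variable Fubini's theorem gives $\int|\chi-\chi(0)|d\mu\leq L\int|\chi'|d\mu$, and in general one averages out the variables one at a time.

Let $E(t)=\int H(v)\,d\mu$. Since $v(0,\cdot)\geq\frac12$ in $B_L$, we have $E(0)\leq H(0)-2\gamma$ for some $\gamma>0$, which we may take smaller than $p$. Consider a time at which $E\leq H(0)-\gamma$. Let $v_*=\frac\gamma{2p}<\frac12$ and $D=\{v>v_*\}$. From $H(v)\geq H(0)-pv$ we get $\mu(D)\geq\gamma/(2H(0))$.

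On $D\cap\{v<k\}$ the source $\tilde f$ is bounded below, so $\tilde fW\geq C^{-1}W^2\mathbf 1_D$. Apply \eqref{energy} with $\zeta^2$ the density of $\mu$, which is justified by a cut-off since $W$ is bounded. We obtain
$$E'\leq-C^{-1}I+CL^{-2}E,\qquad I:=\int\big(|\nabla W|^2+W^2\mathbf 1_D\big)d\mu.$$
The function $\chi=\min(W,p-\varphi_s(v_*))^2$ satisfies $\chi\asymp W^2\asymp H$ and
$$|\nabla\chi|\leq2W|\nabla W|\mathbf 1_D\leq|\nabla W|^2+W^2\mathbf 1_D.$$
By \eqref{poinc},
$$\mu(D)\,\bar\chi\leq\int_D\chi\,d\mu+\int|\chi-\bar\chi|\,d\mu\leq CLI.$$
Hence $E\leq CLI$. The gain is of order $L^{-1}$ and the loss of order $L^{-2}$, so we can fix $L$ such that $E'\leq-E/(CL)$.

It follows that $E$ stays below $H(0)-\gamma$ and decays exponentially. Therefore the measure of $\{v<1+\kappa\}$ in $(t-1,t)\times B_{\rho+1}$ tends to $0$ as $t\to\infty$, at a rate independent of $s$. Lemma \ref{lem:dg} $(ii)$ concludes the proof.
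\end{proof}

\section{The invasion law}\label{s:law}

\subsection{Upper bound on the invasion time in \eqref{law-up}}

Fix $K$ such that $K\ell(s)\geq K_{1/2}\,\ell(\min(2s,\frac12))$ for all $s\in(0,1]$. Lemma \ref{lem:growth}, with $\lambda=\frac12$ and a suitable fixed $\rho$, gives the following rule. If $(y,s)$ is a seed of $u(t_0,\cdot)$, then $(y',s')$ is a seed of $u(t,\cdot)$ whenever
$$t\geq t_0+C\tau(s),\qquad|y'-y|\leq\ell(s),\qquad \tfrac s2\leq s'\leq\min(2s,\tfrac12).$$

Let $(y,s)$ be a seed of $u_0$ and let $s^*\in(0,\frac12]$. By \eqref{sum}, repeated halving or doubling brings the level to $s^*$ within a time $C(1+F(s)+F(s^*))$. Steps of length at most $\ell(s^*)$ then bring the centre to $x$, within a time $C(\tau(s^*)+|x-y|/c(s^*))$. Finally, doubling brings the level to $\frac12$ within a time $C(1+F(s^*))$.

We may assume $\lambda\geq\frac12$. One more application of Lemma \ref{lem:growth} gives $u>\frac12$ in $B(x,K_\lambda\ell(\lambda))$, and a last one gives $u(t,x)>\lambda$ from then on. Both take a bounded time. We now minimize over $s^*$. The restriction $s^*\leq\frac12$ only changes $\Theta$ by a bounded factor, so \eqref{law-up} follows. \qed

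\subsection{Lower bound on the invasion time in \eqref{law-low}}

\begin{lem}[Backward chain]\label{lem:chain}
Let $s_j=2^{-j}s_0$ with $s_0\in(\frac12,1]$. Suppose that \eqref{U} holds at each level $s_j$ with $h=h_j\asymp\tau(s_j)$ and $R=R_j\leq C\ell(s_j)$. If $u(t,x)\geq s_i$, then there are $J\geq i$ and $y\in\R^N$ such that
$$u_0(y)\geq s_{J+1},\qquad\sum_{j=i}^{J-1}h_j\leq t,\qquad|x-y|\leq C\big(1+t+F(s_i)\big)\max_{j\leq J}c(s_j).$$
\end{lem}

\begin{proof}
Call $(t',x',j)$ a state if $u(t',x')\geq s_j$. Given a state, put $t_1=\max(t'-h_j,0)$. By \eqref{U}, there is $y\in B(x',R_j)$ for which one of two moves is possible.
\begin{itemize}
\item {\it Descent:} $(t_1,y,j+1)$ is a state.
\item {\it Ascent:} $(t'',y,j-1)$ is a state for some $t''\in[t_1,t']$.
\end{itemize}
No ascent occurs from $j=0$, because $2s_0>1$. Start from $(t,x,i)$ and stop at the first descent with $t_1=0$. Every other descent from index $j$ uses up a time $h_j\geq C^{-1}$, and the number of ascents exceeds that of descents by at most $i$. So the process stops, at some point $y$.

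Let $J$ be the largest index from which a move is made, and $n_j$ the number of non-final descents from $j$. Then $u_0(y)\geq s_{J+1}$, $\sum n_jh_j\leq t$, and $n_j\geq1$ for $i\leq j<J$. This proves the first two claims. With \eqref{sum}, it also gives
\begin{equation}\label{depth}
1+F(s_{J+1})\asymp\sum_{j\leq J}\tau(s_j)\leq C\big(1+t+F(s_i)\big).
\end{equation}
There are at most $n_j+1$ descents and $n_{j-1}+1$ ascents from index $j$, with $n_{-1}=0$. Each of them covers a distance at most $C\tau(s_j)c(s_j)$. Hence
$$|x-y|\leq C\max_{j\leq J}c(s_j)\sum_{j\leq J}(n_j+n_{j-1}+2)\,\tau(s_j),$$
and the last sum is at most $C(1+t+F(s_i))$.
\end{proof}

\begin{proof}[Proof of \eqref{law-low}]
Suppose that $u(t,x)\geq\lambda$. Apply Lemma \ref{lem:chain} with $s_0=1$, $h_j=\delta\tau(s_j)$, $R_j=\ell(s_j)$, and the first $i$ such that $s_i\leq\lambda$. By \eqref{depth}, $F(u_0(y))\leq C(1+t)$. If $j\leq J$ maximizes $c(s_j)$, then
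$$\Theta(|x-y|)\leq1+F(s_j)+\frac{|x-y|}{c(s_j)}\leq C(1+t).$$
This completes the proof of Theorem \ref{th:law}.
\end{proof}

\subsection{Acceleration or not}

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{sum}, multiplying $s$ by a constant changes $1+F(s)$ by a bounded factor. In \eqref{law-low}, either $d(y)\leq d/2$ and then $\Theta(|x-y|)\geq\Theta(d)/2$, or else $u_0(y)\leq Ch(d/2)$. This gives the left inequality in \eqref{min}.

For the right inequality, \eqref{spread} allows us to assume $s:=h(2d)/C>0$. Then $u_0\geq s$ in $B(x,d/2)$. If $K\ell(s)\leq d/2$, then $(x,s)$ is a seed and $T_\lambda^+(x)\leq C(1+F(s))$. Otherwise $\Theta(d)\leq1+F(s)+2K\tau(s)\leq C(1+F(s))$, and \eqref{spread} gives the same bound.

Last, $\Theta(d)/d\to1/\sup c$ as $d\to\infty$, which yields the criterion.
\end{proof}

\section{Exact rates for KPP nonlinearities and heavy tails}\label{s:tail}

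In this section the assumptions of Theorem \ref{th:tail} hold. We first sharpen the local estimates. Let $h(s):=(F(s/2)-F(s))/\bar r$ be the time that $Y'=\bar rY^\beta$ takes to go from $s/2$ to $s$.

\begin{lem}[Exact doubling time]\label{lem:clock}
For each small $\eta>0$ there are $L_\eta$ and $s_\eta>0$ such that, for $s\leq s_\eta$:
\begin{itemize}
\item[$(i)$] \eqref{U} holds with $h=(1-\eta)h(s)$ and $R=L_\eta\ell(s)$;
\item[$(ii)$] if $u(t_1,\cdot)\geq s/2$ in $B(x_0,L_\eta\ell(s))$, then $u(t_1+(1+\eta)h(s),x_0)>s$.
\end{itemize}
\end{lem}

\begin{proof}
Rescale at level $s$ around $(t_1,x_0)$ and write $L=L_\eta\geq2$. Where $v\leq2$ we have $\tilde f=(r_s+o(1))v^\beta$ as $s\to0$, with $r_s(x)=r(x_0+\ell(s)x)$. Either $r$ is constant or $\ell(s)\to\infty$. In both cases $r_s\to\bar r$ in $H^{-1}(B_L)$, uniformly in $x_0$.

Let $Y'=\bar rY^\beta$ with $Y(0)=\frac12$. For small $\eta$ we have $Y\leq2$ on the time interval considered. Use \eqref{energy} with $p=Y^m$ and $\zeta=(e^{-|x|}-e^{-L})_+$, taking the upper truncation in $(i)$ and the lower one in $(ii)$. On $\{\zeta w\neq0\}$ we have $v\leq2$, and so
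$$\tilde fw-p'(v-Y)=(r_s-\bar r)Y^\beta w+O(w^2)+o(1).$$
Moreover $|\nabla\zeta|\leq\zeta+e^{-L}$ in $B_L$, and $|\int(r_s-\bar r)\zeta^2w|\leq o(1)(1+\|\zeta\nabla w\|_2)$. Absorbing the gradient term, we find
$$\frac d{dt}\int\zeta^2H\leq C\int\zeta^2H+CL^Ne^{-2L}+o(1),$$
where $C$ is independent of $L$. Initially $\zeta^2H=0$. By Gronwall's lemma, $\sup_t\int_{B_1}w^2$ is as small as we wish, once $L$ is large and then $s$ is small.

In case $(i)$, $Y\leq1-2\kappa$ throughout, for some $\kappa=\kappa(\eta)>0$. In case $(ii)$, $Y\geq1+2\kappa$ on a final time interval of length $\varrho^2$, for some $\kappa$ and $\varrho$ depending on $\eta$. The two claims follow from the two parts of Lemma \ref{lem:dg}.
\end{proof}

\subsection{Lower bound on the invasion time}

Suppose that $u(t,x)\geq\lambda$. We apply Lemma \ref{lem:chain}, taking $(h_j,R_j)$ from Lemma \ref{lem:clock} $(i)$ when $s_j\leq s_\eta$, and $(h_j,R_j)=(\delta\tau(s_j),\ell(s_j))$ otherwise. The sum of the $h_j$ telescopes, and $c$ is monotone. So, whatever the grid,
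\begin{equation}\label{sharp}
u_0(y)\geq s_{J+1},\qquad(1-\eta)F(s_J)\leq\bar rt+C_\eta,\qquad|x-y|\leq C_\eta(1+t)\max(1,c(s_J)).
\end{equation}

In case $(i)$ of Theorem \ref{th:tail}, $F(s)=\log\frac1s$, $c(s)=s^{-\frac{1-m}2}$ and $d(y)\leq Cs_J^{-1/\alpha}$. Hence
$$d(x)\leq C_\eta(1+t)s_J^{-\Gamma}\leq C_\eta(1+t)e^{\Gamma\bar rt/(1-\eta)}.$$

In case $(ii)$ we may assume that $t\leq Cd^{\alpha(\beta-1)}$. Let $\sigma=\frac{\beta-m}{2(\beta-1)}$. Since $c=\tau^{\sigma-1}$ and $\tau(s_J)\leq C_\eta(1+t)$, we get $|x-y|\leq C_\eta(1+t)^{\max(1,\sigma)}$. This is $o(d)$ by the assumption on $\beta$. Thus $u_0(y)<s^*:=(1+\eta)Ad^{-\alpha}$ for large $d$. Choose the grid so that it contains $s^*$. Then $s_{J+1}<s^*$ forces $s_J\leq s^*$, and \eqref{sharp} gives $\bar rt\geq(1-\eta)F(s^*)-C_\eta$.

In both cases, letting $\eta\to0$ gives the required lower bound on $T^-_\lambda$.

\subsection{Upper bound on the invasion time}

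For small $s$ let $R_\eta(s)=(L_\eta+K)\sum_{j\geq0,\ 2^js\leq1}\ell(2^js)$. Suppose that $u(t_1,\cdot)\geq s$ in $B(x,R_\eta(s))$. Repeated use of Lemma \ref{lem:clock} $(ii)$ produces a seed at $x$ of level at least $s_\eta/2$. Then \eqref{law-up} gives
\begin{equation}\label{lift}
T^+_\lambda(x)\leq t_1+(1+\eta)F(s)/\bar r+C_\eta.
\end{equation}

If $\alpha(\beta-m)<2$, take $t_1=0$ and $s=(1-\eta)Ad^{-\alpha}$. Since $\ell(s)=s^{-\frac{\beta-m}2}$, we have $R_\eta(s)=o(d)$, so \eqref{lift} applies for large $d$.

The remaining case is $\beta=1$ with $\Gamma=\frac{1-m}2$. Take $s=d^{-1/\Gamma}$, so that $\ell(s)=d$, $\tau(s)=1$ and $R_\eta(s)\leq C_\eta d$. As $u_0$ is front-like, $u_0\geq s$ in a ball $B(y,K_{1/2}\ell(s))$ with $|x-y|\leq C\ell(s)$. By Lemma \ref{lem:growth}, \eqref{lift} applies with $t_1=C_\eta$.

Letting $\eta\to0$ completes the proof of Theorem \ref{th:tail}. \qed

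\section{Limit shape in random media}\label{s:hom}

We now work under the assumptions of Theorem \ref{th:hom}. The change of variables $t\mapsto\bar rt$, $x\mapsto\sqrt{\bar r}\,\bar a^{-1/2}x$ reduces the problem to $\bar a=I$, $\bar r=1$ and $\bar d=d$. It accounts for the factor $\bar r^{\sigma-1/2}=\bar r^{\frac{1-m}{2(\beta-1)}}$ in $X(t)$. In the front-like case we take $e=e_1$. Here $\tau(s)=s^{1-\beta}$ and $\ell(s)=\tau(s)^\sigma$, and $c$ is decreasing.

\subsection{The rescaled limits}

\begin{lem}[A bound independent of the exterior]\label{lem:local}
There are $\delta_1,K_1>0$ such that, if $u(t_1,\cdot)<s$ in $B(x,K_1\ell(s))$, then $u(t,x)<2s$ for $t_1\leq t\leq t_1+\delta_1\tau(s)$.
\end{lem}

\begin{proof}
We may assume $t_1=0$ and $s\leq\frac12$. Choose $\delta_1$ so that $\delta_1\tau(s)<\delta\tau(2s)$, and a grid with $s_i=2s$. Suppose that $u(t,x)\geq2s$, and apply Lemma \ref{lem:chain} with $h_j=\delta\tau(s_j)$ and $R_j=\ell(s_j)$. Since $t<h_i$, we have $J=i$. So $u_0(y)\geq s$ at some $y$ with $|x-y|\leq C\tau(s)c(s)=C\ell(s)$. Any $K_1>C$ works.
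\end{proof}

Let $u_\ep(t,x)=\ep^{-1}u(\tau(\ep)t,\ell(\ep)x)$. Lemmas \ref{lem:dg} and \ref{lem:local} apply to $u_\ep$ with the same constants, at any fixed level once $\ep$ is small. For $t\geq0$, define the functions with values in $[0,+\infty]$
$$\overline z(t,x)=\limsup_{\ep\to0,\ (t',x')\to(t,x)}u_\ep^m(t',x'),\qquad\underline z(t,x)=\liminf_{\ep\to0,\ (t',x')\to(t,x)}u_\ep^m(t',x').$$
In the front-like case we replace $\overline z$ by the upper semicontinuous envelope of its supremum over $x_2,\dots,x_N$. Likewise we replace $\underline z$ by the lower semicontinuous envelope of its infimum. In both cases the two functions are then defined on $[0,\infty)\times\R^n$.

Let $b(z)=z^{1/m}$. It is of class $C^1$ on $[0,\infty)$, with $b'$ increasing and $b'(0)=0$. The homogenized operator, written for $z=u^m$, is
$$\mathcal L_z\psi:=b'(z)\,\partial_t\psi-\Delta\psi-b(z)^\beta.$$

\begin{lem}[Properties of the limits]\label{lem:lim}
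There are $\xi_-,\xi_+>0$ such that the following hold.
\begin{itemize}
\item[$(i)$] $\underline z=+\infty$ for $t>0$ and $d<\xi_-t^\sigma$.
\item[$(ii)$] If $\overline z(t_1,\cdot)<S^m$ on the closed ball of centre $x$ and radius $K_1\ell(S)$, then $\overline z(t,x)\leq(2S)^m$ for $t_1\leq t<t_1+\delta_1\tau(S)$.
\item[$(iii)$] $\overline z(0,x)=0$ for $d>0$, and $\overline z<\infty$ for $d>\xi_+t^\sigma$. Also $\overline z\to0$ as $d\to+\infty$, locally uniformly in $t\geq0$.
\item[$(iv)$] Let $\psi\in C^2$ and $t>0$. At a local maximum of $\overline z-\psi$ where $z=\overline z\in(0,\infty)$, we have $\mathcal L_z\psi\leq0$. At a local minimum of $\underline z-\psi$ where $z=\underline z\in[0,\infty)$, we have $\mathcal L_z\psi\geq0$.
\item[$(v)$] $\underline z>0$ for $t>0$.
\end{itemize}
\end{lem}

\begin{proof}
Statement $(i)$ follows from \eqref{spread} and $\Theta(d)\leq C(1+d)^{1/\sigma}$. Statement $(ii)$ follows from Lemma \ref{lem:local}, because the strict inequality persists for $u_\ep^m$ in a neighbourhood of the ball. Statement $(iv)$ is proved in Appendix \ref{s:app}.

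For $(iii)$, fix $\rho>0$. By the assumption on the tail, $u_\ep(0,\cdot)\to0$ uniformly in $\{d\geq\rho\}$. Choose $S$ with $K_1\ell(S)=\rho$. By Lemma \ref{lem:local}, $u_\ep<2S$ for $d\geq2\rho$ and $t\leq\delta_1\tau(S)$. Given a small $s>0$, apply Lemma \ref{lem:dg} $(i)$ with $\kappa=s/(2S)$ and $\varrho\ell(s)\leq\rho$. It gives $u_\ep<s$ in $\{d\geq3\rho\}$ during a time independent of $\ep$. Thus $\overline z(0,x)=0$ for $d>0$. By $(ii)$, for every $S>0$ we now have $\overline z\leq(2S)^m$ when $d>K_1\ell(S)$ and $t<\delta_1\tau(S)$. This gives the other two claims.

For $(v)$, fix $t_0>0$ and $\theta=t_0/2$. By $(i)$ there is $\rho>0$ such that $\underline z=\infty$ for $|x|\leq\rho$ and $t\geq\theta$. Given $R>\rho$, choose $k$ so that $\Delta e^{-k|x|^2}\geq\gamma_0>0$ for $\rho\leq|x|\leq R$. Consider
$$\psi=\gamma\big(e^{-k|x|^2}-e^{-kR^2}-(t-t_0)^2/\theta^2\big)\quad\text{on }\{|t-t_0|\leq\theta,\ \rho\leq|x|\leq R\}.$$
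On the boundary of this set, $\underline z\geq\psi$. At a negative minimum of $\underline z-\psi$ we would have $z<\gamma$, hence $\mathcal L_z\psi\leq\gamma(2b'(\gamma)/\theta-\gamma_0)$. For small $\gamma$ this contradicts $(iv)$. So $\underline z(t_0,x)>0$ for $|x|<R$.
\end{proof}

\noindent{\bf The shooting problem.} If $\psi(t,x)=t^{-\frac m{\beta-1}}W(d(x)/t^\sigma)$, then $\mathcal L_\psi\psi=-t^{-\frac\beta{\beta-1}}\mathcal NW$, where
$$\mathcal NW:=W''+\frac{n-1}\xi W'+\sigma\xi\,b'(W)W'+\frac{b(W)}{\beta-1}+b(W)^\beta.$$
For $\xi_0>0$ and $M>0$, consider
\begin{equation}\label{shoot}
\mathcal NW=0\quad\text{for }\xi>\xi_0,\qquad W(\xi_0)=M^m,\quad W'(\xi_0)=0.
\end{equation}
While $W>0$, every critical point is a strict maximum, so $W$ decreases. The equation is linear in $W'$, so $W'$ stays bounded on bounded intervals. Hence either $W$ vanishes at a finite point, or it is positive on $[\xi_0,\infty)$.

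Let $\mathcal V$ be the set of $\xi_0$ for which $W$ vanishes for arbitrarily large values of $M$. Let $\mathcal P$ be the set of $\xi_0$ for which $W$ stays positive for arbitrarily large values of $M$. These sets depend only on $(n,m,\beta)$, and $\mathcal V\cup\mathcal P=(0,\infty)$.

\subsection{Lower bound on the level sets in \eqref{shape}}

\begin{lem}[A self-similar subsolution]\label{lem:sub}
If $\xi_0\in\mathcal V$, then $\underline z=+\infty$ for $0<t<2$ and $d<\xi_0t^\sigma$.
\end{lem}

\begin{proof}
Take a large $M$ for which $W$ vanishes at some $\xi_2$, and extend $W$ by $M^m$ for $\xi\leq\xi_0$. For small $\theta>0$ let
$$\psi=(t-\theta)^{-\frac m{\beta-1}}\,W\Big(\frac{d}{(t-\theta)^\sigma}\Big)\quad\text{on }\Omega=\{t_1\leq t\leq2,\ 0\leq d\leq\xi_2(t-\theta)^\sigma\}.$$
By Lemma \ref{lem:lim} $(i)$, if $t_1>\theta$ is close to $\theta$, then $\underline z=\infty$ on $\Omega\cap\{t=t_1\}$. Also $\underline z=\infty$ where $d=0$, and $\psi=0$ on the outer boundary. By Lemma \ref{lem:lim} $(v)$, $\underline z\geq\gamma>0$ on the compact set $\Omega$.

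Where $\psi>0$ we have $\mathcal L_\psi\psi\leq0$, except at the junction $\xi=\xi_0$. At the junction, $\psi$ is touched from below by the classical solution obtained by continuing the solution of \eqref{shoot} to the left. In what follows we use that solution in place of $\psi$ if the maximum falls there.

Suppose that $(2-t)e^{-Lt}(\psi-\underline z)$ has a positive maximum $\kappa_0$ in $\Omega$, and let $\kappa(t)=\kappa_0e^{Lt}/(2-t)$. Then $\psi-\kappa$ touches $\underline z$ from below at an interior point, where $z=\psi-\kappa\geq\gamma$. Since $\kappa'\geq L\kappa$, Lemma \ref{lem:lim} $(iv)$ gives
$$Lb'(z)\kappa\leq\big(b'(z)-b'(\psi)\big)\partial_t\psi+b(\psi)^\beta-b(z)^\beta\leq C\kappa,$$
with $C$ independent of $L$. This is impossible for large $L$. Hence $\underline z\geq\psi$ in $\Omega\cap\{t<2\}$. We let $M\to\infty$ and then $\theta\to0$.
\end{proof}

\subsection{Upper bound on the level sets in \eqref{shape}}

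A barrier from above must stay ahead of the region where $\overline z$ is infinite, and there no equation is available. We therefore steepen the top of the profile, so that Lemma \ref{lem:lim} $(ii)$ provides the boundary condition. The construction uses
$$\beta-1<\frac{\beta-m}2,$$
which is exactly the condition $\beta<2-m$. Fix an exponent $\gamma$ strictly between these two numbers.

\begin{lem}[A supersolution with a steep top]\label{lem:profile}
Let $\xi_0\in\mathcal P$ and $\xi_1>\xi_0$. For arbitrarily large $M$, there is a positive nonincreasing $U\in C^2([\xi_1,\infty))$ such that
$$\mathcal NU\leq0,\qquad U(\xi_1)=5M^m,\qquad U\leq M^m\ \text{ on }[\xi_1+M^{-\gamma},\infty).$$
\end{lem}

\begin{proof}
Let $W$ be a positive solution of \eqref{shoot} with a large initial value. Put $\mu=\xi_1/\xi_0$ and $V(\xi)=\mu^{-\frac{2m}{1-m}}W(\xi/\mu)$, and redefine $M$ by $V(\xi_1)=M^m$. Then $V'(\xi_1)=0$ and
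$$\mathcal NV=-\eta\,b(V)^\beta,\qquad\eta:=\mu^{\frac{2(\beta-1)}{1-m}}-1>0.$$
The constants $C$ below do not depend on $M$. As long as $V\geq M^m/2$, this equation gives
$$(-V')'\leq CM^\beta-C^{-1}M^{1-m}(-V'),$$
whence $-V'\leq CM^{\beta+m-1}$. So $V\geq M^m/2$ on an interval of length $C^{-1}M^{1-\beta}$. For large $M$ this interval contains $[\xi_1,\xi_1+M^{-\gamma}]$.

Let $Y=4M^m\big(1-M^\gamma(\xi-\xi_1)\big)_+^3$ and $U=V+Y$. Only $\mathcal NU\leq0$ on the support of $Y$ needs checking. There $V\asymp U\asymp M^m$, $b'(U)V'\leq b'(V)V'$ and $Y'\leq-3M^\gamma Y$. Therefore
$$\mathcal NU\leq-C^{-1}M^\beta+CM^{m+2\gamma}-C^{-1}M^{1-m+\gamma}\,Y+CM^{\beta-m}\,Y.$$
This is nonpositive for large $M$, since $m+2\gamma<\beta$ and $1+\gamma>\beta$.
\end{proof}

\begin{lem}[Comparison from above]\label{lem:super}
If $\xi_0\in\mathcal P$, then $\overline z<\infty$ for $0<t<2$ and $d>\xi_0t^\sigma$.
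\end{lem}

\begin{proof}
Fix $\xi_1>\xi_0$ and $\theta>0$. With $U$ from Lemma \ref{lem:profile}, let
$$\psi=(t+\theta)^{-\frac m{\beta-1}}\,U\Big(\frac d{(t+\theta)^\sigma}\Big)\quad\text{on }\Omega=\{0\leq t<2,\ d\geq\xi_1(t+\theta)^\sigma\}.$$
It is enough to prove that $\overline z\leq\psi$ in $\Omega$ for some $M$, and then to let $\xi_1\to\xi_0$ and $\theta\to0$.

Put $M_t=M(t+\theta)^{-\frac1{\beta-1}}$, so that $\psi=5M_t^m$ on the lateral boundary of $\Omega$. Let $h=\delta_2M^{1-\beta}$, where $\delta_2>0$ is independent of $M$ and such that $h<\delta_1\tau(2M_t)$ for all $t\in[0,2]$. We assume that $\overline z\leq\psi$ in $\Omega\cap\{t<T\}$, which is void for $T=0$. We show that the same holds with $T'=\min(T+h,2)$ in place of $T$.

\medskip

\noindent{\bf The boundary condition.} We claim that
\begin{equation}\label{bc}
\overline z(t,x)\leq(4M_t)^m<5M_t^m\quad\text{in }\Omega\cap\{t<T'\}.
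\end{equation}
Let $t_1=(t-h)_+$, and let $B$ be the closed ball of centre $x$ and radius $K_1\ell(2M_t)=O(M^{-\frac{\beta-m}2})$. If $t_1=0$, then $B\subset\{d>0\}$ for large $M$, and $\overline z(0,\cdot)=0$ on $B$.

If $t_1>0$, then $t_1<T$. Between the times $t_1$ and $t$, the boundary of $\Omega$ advances by at least $C^{-1}M^{1-\beta}$. For large $M$, this is much more than both $M^{-\gamma}$ and the radius of $B$. Hence $B\subset\{d\geq(\xi_1+M^{-\gamma})(t_1+\theta)^\sigma\}$, and on $B$ we have
$$\overline z(t_1,\cdot)\leq\psi(t_1,\cdot)\leq M_{t_1}^m<(2M_t)^m.$$
In both cases, Lemma \ref{lem:lim} $(ii)$ with $S=2M_t$ gives \eqref{bc}.

\medskip

\noindent{\bf The interior.} Suppose that $(T'-t)e^{-Lt}(\overline z-\psi)$ has a positive supremum $\kappa_0$ in $\Omega\cap\{t<T'\}$. By \eqref{bc} and Lemma \ref{lem:lim} $(iii)$, it is attained at an interior point. Let $\kappa(t)=\kappa_0e^{Lt}/(T'-t)$. Then $\psi+\kappa$ touches $\overline z$ from above, at a value $z=\psi+\kappa>0$. Lemma \ref{lem:lim} $(iv)$ and $\mathcal L_\psi\psi\geq0$ give
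$$Lb'(z)\kappa\leq b(z)^\beta-b(\psi)^\beta-\big(b'(z)-b'(\psi)\big)\partial_t\psi.$$
Since $U$ is nonincreasing, $\partial_t\psi\geq-C\psi$. Moreover $0\leq(b'(z)-b'(\psi))\psi\leq Cb'(z)\kappa$, and $z$ is bounded by \eqref{bc}. So the right-hand side is at most $Cb'(z)\kappa$, with $C$ independent of $L$. Taking $L$ large gives a contradiction, and the induction is complete.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{th:hom}]
Since $\underline z\leq\overline z$, Lemmas \ref{lem:sub} and \ref{lem:super} show that no element of $\mathcal V$ exceeds an element of $\mathcal P$. Combined with Lemma \ref{lem:lim} $(i)$ and $(iii)$, they also show that $\mathcal P\subset[\xi_-,\infty)$ and $\mathcal V\subset(0,\xi_+]$. As $\mathcal V\cup\mathcal P=(0,\infty)$, we may define
$$\xi_*:=\sup\mathcal V=\inf\mathcal P\in(0,\infty).$$
This number depends only on $(n,m,\beta)$. For $0<t<2$, we have $\underline z=\infty$ if $d<\xi_*t^\sigma$, and $\overline z<\infty$ if $d>\xi_*t^\sigma$.

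Given a large time $t$, define $\ep$ by $\tau(\ep)=t$, so that $\ell(\ep)=t^\sigma$. The function $u_\ep(1,\cdot)$ is bounded on compact subsets of $\{d>\xi_*\}$, uniformly for small $\ep$. This is the second estimate in \eqref{shape} in the region $|x|\leq Rt^\sigma$. For $d\geq Rt^\sigma$ with $R$ large, it follows from Lemma \ref{lem:local}, applied with $t_1=0$ and $\delta_1\tau(s)=t$.

For the first estimate, fix $\lambda\in(0,1)$ and $t'<1$ with $(t')^\sigma>1-\eta$. Let $S$ be large. Let $x$ range over a compact subset of $\{d\leq(1-\eta)\xi_*\}$. For small $\ep$ we have $u_\ep(t',\cdot)\geq S$ in $B(x,K\ell(S))$, that is, $(t^\sigma x,\ep S)$ is a seed of $u(t't,\cdot)$. By \eqref{law-up}, $u>\lambda$ at the point $t^\sigma x$ after a further time
$$C(1+F(\ep S))\leq C'S^{1-\beta}t.$$
For $S$ large this is less than $(1-t')t$, so $u(t,t^\sigma x)>\lambda$. Finally, in the front-like case the region $d\leq0$ is covered by \eqref{spread}, which removes the restriction on $|x|$ when $N=1$.
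\end{proof}

\appendix

\section{The homogenized equation}\label{s:app}

Here we prove Lemma \ref{lem:lim} $(iv)$. It is enough to consider the limits as first defined on $[0,\infty)\times\R^N$. Indeed, the inequalities are invariant under translations, and they pass to the upper envelope of a supremum and to the lower envelope of an infimum \cite[Lemma 4.2]{CIL}. Write $a_\ep=a(\ell(\ep)\,\cdot)$ and $r_\ep=r(\ell(\ep)\,\cdot)$. Where $u_\ep$ is bounded, the source in its equation is $f_\ep=(r_\ep+o(1))u_\ep^\beta$.

Let $\overline z-\psi$ have a local maximum at $(t_0,x_0)$, with $\psi=\overline z=z\in(0,\infty)$ at that point. Suppose that $\mathcal L_z\psi(t_0,x_0)>0$. For small $\gamma>0$, set
$$P(x)=\psi(t_0,x)+\gamma|x-x_0|^2,\qquad q(t)=\big(\partial_t\psi(t_0,x_0)-\gamma\big)(t-t_0).$$
We fix $\gamma$ so small that
\begin{equation}\label{strict}
\Delta P(x_0)+b(z)^\beta-b'(z)q'<0.
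\end{equation}
For small $\rho$, Taylor's formula gives $P+q-\overline z\geq\gamma\rho^2/2$ on the parabolic boundary of $(t_0-\rho^2,t_0)\times B$, where $B=B(x_0,\rho)$. By upper semicontinuity, $P+q-\overline z\geq\gamma\rho^2/3$ on the parabolic boundary of $Q=(t_0-\rho^2,t_0+\rho')\times B$, for some $\rho'\in(0,\rho^2)$.

Let $P_\ep$ solve
$$-\dv(a_\ep\nabla P_\ep)=-\Delta P+(r_\ep-1)\,b(z)^\beta\ \text{ in }B,\qquad P_\ep=P\ \text{ on }\partial B.$$
By Assumption \ref{ass:hom}, $P_\ep\to P$ weakly in $H^1(B)$. The right-hand sides are uniformly bounded, so the global De Giorgi--Nash estimate \cite[Theorem 8.29]{GT} bounds $P_\ep$ in some $C^{0,\nu}(\overline B)$. The convergence is therefore uniform.

Put $p_\ep=P_\ep+q-\gamma\rho^2/4$ and $w=\max(u_\ep^m-p_\ep,0)$. For small $\ep$, $w$ vanishes near the parabolic boundary of $Q$. On $\{w\neq0\}$ we have $p_\ep<u_\ep^m\leq z+o(1)$ and $p_\ep=z+o(1)$, where $o(1)$ refers to letting $\ep\to0$ and then $\rho\to0$. Hence, on this set,
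$$f_\ep=r_\ep b(z)^\beta+o(1),\qquad u_\ep-b((p_\ep)_+)=(b'(z)+o(1))\,w.$$
We insert these into \eqref{energy} with $\zeta=1$, and use the equation for $P_\ep$. The terms containing $r_\ep$ cancel, and we obtain
$$\frac d{dt}\int_BH=-\int_Ba_\ep\nabla w\cdot\nabla w+\int_B\big(\Delta P+b(z)^\beta-b'(z)q'+o(1)\big)w.$$
By \eqref{strict} this is nonpositive for small $\rho$ and $\ep$. So $w=0$ in $Q$, and $\overline z(t_0,x_0)\leq z-\gamma\rho^2/4$, a contradiction.

For $\underline z$ we replace $\gamma$ by $-\gamma$ and use the lower truncation $w=\min(u_\ep^m-p_\ep,0)$. The inequality \eqref{strict} is reversed and $w\leq0$, so the last integral is again nonpositive. On $\{w\neq0\}$ we now have $z-o(1)\leq u_\ep^m<p_\ep=z+o(1)$, so no upper bound on $u_\ep$ elsewhere is needed. The value $z=0$ is allowed because $b\in C^1([0,\infty))$. \qed

\end{document}
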